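\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\RT}{\overrightarrow{r}}
\newcommand{\RD}{\overleftrightarrow{r}}
\newcommand{\eps}{\varepsilon}

\title{Directed Ramsey numbers of arbitrary oriented trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $T$ be an oriented tree on $n$ vertices whose longest directed path has $\ell$ edges. Buci\'c, Letzter and Sudakov proved that the $k$-colour oriented and directed Ramsey numbers of $T$ are at most $c_kn^k$ and $c_kn^{k-1}$, respectively. We determine both numbers for every tree, up to a factor depending only on $k$: they are $\Theta_k(n\ell^{k-1})$ and $\Theta_k(n\ell^{k-2})$. We also show that in the two original bounds $c_k$ can be taken linear in $k$, and independent of $k$ if $T$ is in- or out-directed.

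\medskip
\noindent The same method shows that a directed graph with no copy of $T$ has fractional chromatic number at most $4n-6$. For in- and out-directed trees we obtain $2n-3$, which is the bound that Burr conjectured for the chromatic number. These results answer three questions of Buci\'c, Letzter and Sudakov.
\end{abstract}

\section{Introduction}

An \emph{oriented tree} is a tree in which every edge has been given one direction. It is \emph{out-directed} if all its edges point away from some root, and \emph{in-directed} if they all point towards one. A directed graph is \emph{$T$-free} if it has no subgraph isomorphic to $T$. Independent sets and chromatic numbers always refer to the underlying undirected graph.

By the Gallai--Hasse--Roy--Vitaver theorem, excluding the directed path on $n$ vertices forces the chromatic number to be at most $n-1$. Burr \cite{burr80} conjectured that excluding any oriented tree on $n$ vertices forces it to be at most $2n-3$. For tournaments this is Sumner's conjecture, which K\"uhn, Mycroft and Osthus \cite{kmo} proved for large $n$. In general, Burr's quadratic bound was improved by a constant factor by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{ahlrt}, then to $O(n^{3/2})$ by Bessy, Gon\c{c}alves and Reinald \cite{bgr}, and recently to $31\log_2(n!)$ by Fan, Lu and Chen \cite{flc}. The conjecture has also been settled for antidirected trees, by Santos, Stein and Williams \cite{ssw} and by Riordan and Scott \cite{rs}.

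These problems are closely tied to Ramsey theory. The \emph{oriented Ramsey number} $\RT(T,k)$ is the smallest $N$ such that every tournament on $N$ vertices, with its edges coloured in $k$ colours, has a monochromatic copy of $T$. For the directed path on $n$ vertices it equals $(n-1)^k+1$, as shown by Chv\'atal \cite{chvatal} and by Gy\'arf\'as and Lehel \cite{gl}. Buci\'c, Letzter and Sudakov \cite{bls} proved that $\RT(T,k)\le c_kn^k$ for every oriented tree $T$ on $n$ vertices.

For many trees this is far too large. Write $\ell(T)$ for the number of edges in a longest directed path of $T$. It was shown in \cite{bls} that if $T$ is an oriented \emph{path}, then $\RT(T,k)$ has order $n\,\ell(T)^{k-1}$, and the authors asked whether the same is true for all trees. Our first theorem says that it is.

\begin{thm}\label{thm:oriented}
Let $k\ge1$, let $T$ be an oriented tree on $n\ge2$ vertices and let $\ell=\ell(T)$. Then, with $c_k=14k(32k)^k$,
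\[
(n-1)\ell^{k-1}<\RT(T,k)\le c_k\,n\,\ell^{k-1}.
\]
\end{thm}

Our second theorem concerns the dependence on $k$. Yuster \cite{yuster} asked for the maximum of $\RT(T,k)$ over all trees on $n$ vertices, and showed that it is $(n-1)^k+1$ once $k$ is at least of order $n\log n$. For smaller $k$ much less was known. The constant $c_k$ produced by the proof in \cite{bls} is doubly exponential in $k$, and the result of \cite{flc} gives $(31n\log_2n)^k$. Even Burr's conjecture, applied to each colour, would only give $(2n-3)^k+1$. We remove the exponential loss altogether.

\begin{thm}\label{thm:constant}
Let $k\ge1$ and let $T$ be an oriented tree on $n\ge2$ vertices. Then
\[
\RT(T,k)\le 66\,k\,n^k.
\]
If $T$ is in- or out-directed, then $\RT(T,k)\le12(n-1)^k+1$.
\end{thm}

The directed path shows that the second bound is best possible up to the factor $12$, for all $n$ and $k$.

As a step towards Burr's conjecture, it was asked in \cite{bls} whether a $T$-free directed graph on $N$ vertices must have an independent set of size $\Omega(N/n)$. The best bound so far, $\Omega(N/(n\log n))$, follows from \cite{flc}. We answer this question in a stronger form. Recall that the \emph{fractional chromatic number} $\chi_f(G)$ is the least total weight that can be placed on the independent sets of $G$ so that each vertex is covered by weight at least $1$.

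\begin{thm}\label{thm:fractional}
Let $T$ be an oriented tree on $n\ge2$ vertices and let $G$ be $T$-free. Then $\chi_f(G)\le4n-6$, and so $G$ has an independent set of size at least $|G|/(4n-6)$. If $T$ is in- or out-directed, then $\chi_f(G)\le2n-3$.
\end{thm}

The last bound is attained when $T$ is an out-directed star and $G$ is a regular tournament on $2n-3$ vertices.

The \emph{directed Ramsey number} $\RD(T,k)$ is defined like $\RT(T,k)$, except that one colours the complete directed graph, which contains both $uv$ and $vu$ for all distinct $u,v$. The second main result of \cite{bls} is that $\RD(T,k)\le c_kn^{k-1}$ for $k\ge2$. There too the authors asked for a refinement in terms of $\ell(T)$. Both of our improvements carry over.

\begin{thm}\label{thm:directed}
Let $k\ge2$, let $T$ be an oriented tree on $n\ge2$ vertices and let $\ell=\ell(T)$. Then, with $c'_k=2^{21}k(32k)^{k-2}$,
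\[
\frac{(n-1)\ell^{k-2}}{k-1}<\RD(T,k)\le c'_k\,n\,\ell^{k-2}.
\]
Moreover, $\RD(T,k)\le2^{24}kn^{k-1}$, and $\RD(T,k)\le2^{21}n^{k-1}$ if $T$ is in- or out-directed.
\end{thm}

All four theorems come from one procedure, which has its origin in the following argument of \cite{ahlrt}. In an acyclic graph one can remove an independent set into which every other vertex sends an edge, embed a smaller tree in what is left, and then attach a leaf. In general graphs no such set need exist. Fan, Lu and Chen \cite{flc} find a fractional substitute using Brouwer's theorem and round it to a set, which costs a logarithmic factor for each leaf. We do not round. Instead we remove the fractional sets gradually, so that a vertex of the host graph may take part in many of them. A vertex that is already in use can then obstruct the embedding many times, but the total obstruction it causes is bounded by its mass. This accounting is similar in spirit to the median order method of Havet and Thomass\'e \cite{ht}.

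\subsection{Organisation of the paper}

Section~\ref{sec:tour} introduces the procedure and proves Theorems~\ref{thm:fractional}, \ref{thm:constant} and~\ref{thm:oriented}, in this order. Section~\ref{sec:complete} deals with the complete directed graph and proves Theorem~\ref{thm:directed}. Section~\ref{sec:conc} discusses sharpness and what remains open. The only substantial results that we use without proof are Brouwer's fixed point theorem and von Neumann's minimax theorem.

Directed graphs are finite and have no loops, but they may contain both $uv$ and $vu$. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$, and $e(W)$ for the number of edges inside a set $W$. For a function $g$ on the vertices, $g(W)=\sum_{v\in W}g(v)$. Colourings are always edge-colourings. Throughout, $T$ is an oriented tree on $n\ge2$ vertices and $\ell=\ell(T)$. We have not tried to optimise the numerical constants.

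\section{Colouring tournaments}\label{sec:tour}

\subsection{Preliminaries}

Suppose that $T$ is rooted. The \emph{sign} of a non-root vertex is $+$ if the edge joining it to its parent points away from the parent, and $-$ otherwise. Let $\Sigma$ be the set of signs that occur. The \emph{height} of $T$ is the largest distance from the root to a vertex, ignoring directions. An in- or out-directed tree is always given its natural root, so that $|\Sigma|=1$ and its height is $\ell$.

\begin{defn}
Let $V$ be a non-empty finite set. For every non-empty $A\subseteq V$, let $g_A\colon V\to[0,\infty)$ be a function that vanishes outside $A$ and is not identically zero. These functions define a \emph{peeling} of $V$, which is the following process in continuous time. Initially each vertex has mass $1$. As long as the set $A$ of vertices with positive mass is non-empty, we run a \emph{phase}, in which the mass of each vertex $v$ falls at rate $g_A(v)$. The phase ends as soon as some vertex of $A$ reaches mass $0$.
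\end{defn}

There are at most $|V|$ phases. Let $\tau$ be their total duration. For $0\le t<\tau$, let $A_t$ be the set of vertices with positive mass at time $t$, and put $g_t=g_{A_t}$. The \emph{lifetime} $\lambda(v)$ is the time at which $v$ reaches mass $0$, so $v\in A_t$ if and only if $t<\lambda(v)$. By construction,
\begin{equation}\label{eq:mass}
\int_0^\tau g_t(v)\,dt=1\qquad\text{for every }v\in V.
\end{equation}

The next lemma is our main tool.

\begin{lem}\label{lem:embed}
Let $T$ be rooted, with height $h$, let $G$ be a $T$-free directed graph, and let $a,b>0$. In a peeling of $V(G)$, call the phase with set $A$ \emph{absorbing} if
\[
a\,g_A(v)+b\,g_A(N^\sigma(v))\ge1\qquad\text{for all }v\in A\text{ and }\sigma\in\Sigma.
\]
Then the total duration of the absorbing phases is at most
\[
a+b(n-2)+\max\{a-b,0\}\,(h-1).
\]
\end{lem}

\begin{proof}
We try to embed $T$ one vertex at a time, treating parents before their children. The root is mapped to a vertex of lifetime $\tau$. A vertex of sign $\sigma$, whose parent was mapped to $v$, is mapped to an unused vertex of $N^\sigma(v)$ with the largest possible lifetime. Since $G$ is $T$-free, at some point no such vertex exists. Let $U$ be the set of vertices used by then, so $|U|\le n-1$.

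Let $x_1,\dots,x_{r+1}$ be the path in $T$ from the root to the vertex that could not be embedded, so $1\le r\le h$. For $i\le r$, let $v_i$ be the image of $x_i$, and let $U_i\subseteq U$ be the set of vertices in use just before we treated $x_{i+1}$. Note that $v_r\notin U_i$ if $i<r$. Put $t_i=\lambda(v_i)$ for $i\le r$, and $t_{r+1}=0$. Define $c(v_r)=a$, define $c(v_i)=\max\{a,b\}$ for $i<r$, and define $c(u)=b$ for all other $u\in U$.

Consider a time $t$ in an absorbing phase. As $t_1=\tau>t\ge t_{r+1}$, there is an $i\le r$ with $t_i>t\ge t_{i+1}$. In particular, $v_i\in A_t$. Let $\sigma$ be the sign of $x_{i+1}$. Every vertex of $N^\sigma(v_i)\cap A_t$ belongs to $U_i$. Indeed, if $i<r$ then an unused one would have been preferred to $v_{i+1}$, and if $i=r$ then it would have allowed us to continue. Therefore
\[
1\le a\,g_t(v_i)+b\,g_t(U_i\setminus\{v_i\})\le\sum_{u\in U}c(u)\,g_t(u).
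\]
Integrate this over the absorbing phases. By \eqref{eq:mass}, their total duration is at most
\[
\sum_{u\in U}c(u)=a+b(|U|-1)+\max\{a-b,0\}\,(r-1),
\]
and the lemma follows.
\end{proof}

We also need to pass from arbitrary trees to in- or out-directed ones when the host graph is dense. The following lemma and its proof are adapted from \cite[Section~3.1]{bls}. We use the standard fact that a graph with $p$ vertices and $q\ge1$ edges has a non-empty subgraph of minimum degree at least $q/p$.

\begin{lem}\label{lem:dense}
Let $\delta>0$, and let $G$ be a $T$-free directed graph with $m\ge4n/\delta$ vertices and at least $\delta m^2$ edges. Then there are a set $W$ of at least $\delta m/4$ vertices and an in- or out-directed subtree $S$ of $T$ such that $G[W]$ is $S$-free.
\end{lem}

\begin{proof}
Form a bipartite graph on two copies of $V(G)$, joining $u$ on the left to $v$ on the right whenever $uv$ is an edge of $G$. A subgraph of minimum degree at least $\delta m/2$ gives non-empty sets $X,Y\subseteq V(G)$, not necessarily disjoint, with the following property. Each vertex of $X$ has at least $\delta m/2$ out-neighbours in $Y$, and each vertex of $Y$ has at least $\delta m/2$ in-neighbours in $X$.

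Root $T$ anywhere, give the root the sign $+$, and delete all edges whose ends have different signs. Call the resulting components \emph{blocks}. Blocks of sign $+$ are out-directed, and blocks of sign $-$ are in-directed. We embed the former in $Y$ and the latter in $X$, one block at a time, working away from the root.

The block of the root is to be embedded anywhere in $Y$. Any other block of sign $+$ is attached to a vertex that was mapped to some $v\in X$, and we look for it among the unused out-neighbours of $v$ in $Y$. Blocks of sign $-$ are treated symmetrically. At each step we search in a set of size at least $\delta m/2-n\ge\delta m/4$. Since $G$ is $T$-free, some step fails, and this step provides $W$ and $S$.
\end{proof}

\subsection{Independent sets}

To prove Theorem~\ref{thm:fractional}, we peel with random independent sets. The next lemma is a variant of the result of Harutyunyan, Le, Newman and Thomass\'e \cite{hlnt} that the fractional domination number of a directed graph is at most twice its independence number.

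\begin{lem}\label{lem:stable}
Let $G$ be a directed graph, let $A\subseteq V(G)$ be non-empty and let $\sigma\in\{+,-\}$. There is a random independent set $I\subseteq A$ such that $g(v)=\mathbb P(v\in I)$ satisfies $g(v)+2g(N^\sigma(v))\ge1$ for all $v\in A$.
\end{lem}

\begin{proof}
By symmetry we may assume that $\sigma=+$. By the minimax theorem, it is enough to find, for each probability distribution $y$ on $A$, an independent set $I\subseteq A$ with
\begin{equation}\label{eq:dual}
\sum_{w\in I}\big(y(w)+2y(N^-(w))\big)\ge1.
\end{equation}
For every non-empty $B\subseteq A$ we have
\[
\sum_{w\in B}y(w)\big(y(N^-(w)\cap B)-y(N^+(w)\cap B)\big)=0,
\]
so some $w\in B$ satisfies $y(N^-(w)\cap B)\ge y(N^+(w)\cap B)$. Starting with $B=A$, put such a vertex $w$ in $I$, delete it and all its neighbours from $B$, and repeat until $B$ is empty. The step that chooses $w$ deletes weight at most $y(w)+2y(N^-(w))$. The total weight deleted is $1$, which gives \eqref{eq:dual}.
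\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fractional}]
Root $T$. For each non-empty $A\subseteq V(G)$ and each $\sigma\in\Sigma$, take $I_A^\sigma$ and $g_A^\sigma$ from Lemma~\ref{lem:stable}, and put $g_A=\sum_{\sigma\in\Sigma}g_A^\sigma$. In the resulting peeling every phase is absorbing with $a=1$ and $b=2$. Hence $\tau\le2n-3$ by Lemma~\ref{lem:embed}. Give each independent set $I$ the weight
\[
\int_0^\tau\sum_{\sigma\in\Sigma}\mathbb P(I_{A_t}^\sigma=I)\,dt.
\]
By \eqref{eq:mass}, each vertex is covered by weight exactly $1$. The total weight is $|\Sigma|\tau\le|\Sigma|(2n-3)$.
\end{proof}

\subsection{Sparse sets}

Applying Theorem~\ref{thm:fractional} to each colour in turn gives $\RT(T,k)\le(4n-6)^k+1$. To do better, we peel with sets that are sparse rather than independent. This makes the parameter $b$ in Lemma~\ref{lem:embed} small. For a rooted tree $T$ of height $h$ and for $0<\eps\le1/12$, define
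\begin{equation}\label{eq:L}
L=|\Sigma|\,\big(h+12\eps(n-1-h)\big).
\end{equation}
The fixed point in the next proof is the one used in \cite{flc}, with an extra parameter.

\begin{lem}\label{lem:sparse}
Let $G$ be a $T$-free directed graph with vertex set $V$, and let $y\colon V\to[1/2,1]$. Then some $W\subseteq V$ satisfies $y(W)-\eps\,e(W)\ge y(V)/L$.
\end{lem}

\begin{proof}
Let $M\ge0$ be the maximum of $y(W)-\eps\,e(W)$ over all $W\subseteq V$. Fix a non-empty $A\subseteq V$ and a sign $\sigma\in\Sigma$. By Brouwer's theorem there is a function $p\colon V\to[0,1]$, vanishing outside $A$, such that
\[
p(v)=\max\{0,\,1-4\eps\,p(N^\sigma(v))\}\qquad\text{for all }v\in A.
\]
Put $g=g_A^\sigma=p(1+p)/2$, and note that $g\ge p/2$. For every $v\in A$,
\begin{equation}\label{eq:absorb}
1-g(v)=\frac{(1-p(v))(2+p(v))}{2}\le\frac32\,(1-p(v))\le6\eps\,p(N^\sigma(v))\le12\eps\,g(N^\sigma(v)).
\end{equation}
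We also have $g(v)=p(v)\big(1-2\eps\,p(N^\sigma(v))\big)$ for every $v$. This is trivial if $p(v)=0$, and otherwise it follows from the fixed point equation. Let $W$ contain each vertex $v$ independently with probability $p(v)$. Since $y\ge1/2$,
\begin{equation}\label{eq:gain}
\sum_vy(v)g(v)\le\sum_vy(v)p(v)-\eps\sum_vp(v)\,p(N^\sigma(v))=\mathbb E\big[y(W)-\eps\,e(W)\big]\le M.
\end{equation}

Now peel $V$ using $g_A=\sum_{\sigma\in\Sigma}g_A^\sigma$. By \eqref{eq:absorb}, every phase is absorbing with $a=1$ and $b=12\eps\le1$. Lemma~\ref{lem:embed} gives $\tau\le h+12\eps(n-1-h)$. By \eqref{eq:mass} and \eqref{eq:gain},
\[
y(V)=\int_0^\tau\sum_vy(v)g_t(v)\,dt\le\tau\,|\Sigma|\,M\le LM.\qedhere
\]
\end{proof}

The weights $y$ allow us to iterate over the colours while paying only once for the edges that the sparse sets contain.

\begin{lem}\label{lem:common}
Let $G_1,\dots,G_k$ be $T$-free directed graphs on the same set of $N\ge1$ vertices. Then some set of at least $\eps N/L^k$ vertices is independent in all of them.
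\end{lem}

\begin{proof}
Let $e_j(W)$ be the total number of edges that $G_1,\dots,G_j$ have inside $W$, counted with multiplicity. Let $\beta_j$ be the maximum of $|W|-\eps\,e_j(W)$ over all sets $W$. Then $\beta_0=N$, and we claim that $\beta_{j+1}\ge\beta_j/L$.

Let $W$ attain $\beta_j$. For $v\in W$, let $d(v)$ be the number of edges counted by $e_j(W)$ that are incident with $v$. Deleting $v$ cannot increase $|W|-\eps\,e_j(W)$, so $d(v)\le1/\eps$. Thus $y(v)=1-\eps\,d(v)/2$ lies in $[1/2,1]$. Moreover, $y(W)=\beta_j$, and $|W'|-\eps\,e_j(W')\ge y(W')$ for all $W'\subseteq W$. Lemma~\ref{lem:sparse}, applied to $G_{j+1}[W]$, gives a set $W'\subseteq W$ with
\[
|W'|-\eps\,e_{j+1}(W')\ge y(W')-\eps\,e_{G_{j+1}}(W')\ge\beta_j/L.
\]
This proves the claim, so $\beta_k\ge N/L^k$.

Finally, take a set $W$ attaining $\beta_k$ and keep each of its vertices independently with probability $\eps$. Then delete one end of each surviving edge. What remains is independent in every $G_i$, and its expected size is at least $\eps|W|-\eps^2e_k(W)=\eps\beta_k$.
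\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Let $G_1,\dots,G_k$ be $T$-free directed graphs on the same $N$ vertices, and let $\alpha$ be the largest size of a set that is independent in all of them. Root $T$ at a centre, so that its height is its radius $\rho\le n/2$, and take $\eps=\rho/(12kn)$. Then $L\le2\rho(1+1/k)$, and Lemma~\ref{lem:common} gives
\begin{equation}\label{eq:general}
N\le24e\,kn(2\rho)^{k-1}\alpha\le24e\,kn^k\alpha.
\end{equation}
If $T$ is in- or out-directed, use its natural root and take $\eps=1/12$. Then $L=n-1$, so
\begin{equation}\label{eq:arb}
N\le12(n-1)^k\alpha.
\end{equation}
When the $G_i$ are the colour classes of a tournament, we have $\alpha=1$. Since $24e<65.3$, both bounds of the theorem follow.
\end{proof}

\subsection{Trees}

We turn to Theorem~\ref{thm:oriented}. Here the aim is to lose a factor of order $\ell$ per colour, rather than $n$. We cannot eliminate a colour at this price, but we can make its degrees small. Say that a colour is \emph{thin} in a set $W$ if every vertex of $W$ is incident with at most $12n/\ell$ edges of that colour inside $W$. This property passes to subsets of $W$.

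\begin{lem}\label{lem:thin}
Let $1\le j\le k$ and $N\ge25kn(32k\ell)^{j-1}$. Consider a $k$-colouring of a tournament or of a complete directed graph on $N$ vertices that has no monochromatic copy of $T$. Then there is a set of at least $N/(32k\ell)^j$ vertices in which $j$ of the colours are thin.
\end{lem}

\begin{proof}
We use induction on $j$. There is a set of $m\ge N/(32k\ell)^{j-1}\ge25kn$ vertices in which $j-1$ colours are thin; if $j=1$, take all the vertices. These colours have at most $6knm$ edges in this set. The other colours therefore have at least $\binom m2-6knm\ge m^2/4$ edges there, and one of them, say red, has at least $m^2/(4k)$.

By Lemma~\ref{lem:dense} with $\delta=1/(4k)$, there is a subset $W_0$ of size at least $m/(16k)$ that has no red copy of some in- or out-directed subtree $S$ of $T$. The tree $S$ has at least two vertices and height at most $\ell$. Apply Lemma~\ref{lem:sparse} to $S$ and the red graph on $W_0$, with $y\equiv1$ and $\eps=\ell/(12n)$. In this application $L\le2\ell$.

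Let $W\subseteq W_0$ maximise $|W|-\eps\,e(W)$, where only red edges are counted. Then $|W|\ge|W_0|/(2\ell)\ge m/(32k\ell)$. By maximality, each vertex of $W$ is incident with at most $1/\eps=12n/\ell$ red edges inside $W$. So red is thin in $W$, as are the previous $j-1$ colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oriented}]
The lower bound uses the same construction as for paths in \cite{bls}. Take a set of $n-1$ vertices for each $z\in[\ell]^{k-1}$, and place on it any tournament in colour $k$. For distinct $z,z'$, let $i$ be the first coordinate in which they differ. Give the edges between their sets colour $i$, and direct them towards the set with the larger $i$-th coordinate. Every component of colour $k$ has only $n-1$ vertices. For $i<k$, the $i$-th coordinate increases along each edge of colour $i$, so this colour has no directed path with $\ell$ edges. Hence there is no monochromatic $T$.

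For the upper bound, suppose that a tournament on $N=14k(32k)^kn\ell^{k-1}$ vertices has a $k$-colouring with no monochromatic $T$. Lemma~\ref{lem:thin} with $j=k$ gives a set $W$ of size at least $14kn/\ell$ in which all the colours are thin. Each vertex of $W$ is incident with $|W|-1$ edges inside $W$, so $|W|\le12kn/\ell+1$. As $\ell<n$, this is a contradiction.
\end{proof}

\section{Colouring the complete directed graph}\label{sec:complete}

As in \cite{bls}, the saving of one factor over the oriented case comes from the last two colours. Lemma~\ref{lem:thin} does not remove the other colours completely, so we need a two-colour theorem that tolerates missing edges. Given directed graphs $R$ and $B$ on the same vertex set, which we call red and blue, an ordered pair of distinct vertices is \emph{missing} if it is an edge of neither.

\begin{thm}\label{thm:two}
Let $d\ge0$. Let $R$ and $B$ be directed graphs on the same set of at least $2^{17}(n+\ell d)$ vertices, and suppose that each vertex lies in at most $d$ missing pairs. Then $R$ or $B$ contains $T$.
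\end{thm}

The case $d=0$ is the linear bound on $\RD(T,2)$ from \cite{bls}, of which we obtain a short new proof. We proceed in three steps.
\begin{enumerate}
\item In Subsection~\ref{sec:arb} we treat in- and out-directed trees. By the minimax theorem, each phase of a peeling can be made useful either for blue or for red.
\item In Subsection~\ref{sec:two} we note that both colours are dense, and deduce Theorem~\ref{thm:two} using Lemma~\ref{lem:dense}.
\item In Subsection~\ref{sec:more} we add the remaining colours.
\end{enumerate}

\subsection{In- and out-directed trees}\label{sec:arb}

\begin{lem}\label{lem:twoarb}
Let $S_B$ and $S_R$ be in- or out-directed subtrees of $T$, and let $d\ge0$. Let $R$ and $B$ be directed graphs on a set $V$ of at least $2^9(n+\ell d)$ vertices, each of which lies in at most $d$ missing pairs. Then $B$ contains $S_B$ or $R$ contains $S_R$.
\end{lem}

\begin{proof}
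We may assume that both trees have at least two vertices and that $B$ is $S_B$-free. Reversing all edges of the graphs and of the trees if necessary, we may also assume that $S_B$ is out-directed. Put $\gamma=2^{-8}$.

For a non-empty $A\subseteq V$, consider the $A\times A$ matrix whose $(v,w)$ entry is $d+1$ if $v=w$, is $1$ if $vw$ is blue, and is $0$ otherwise. By the minimax theorem, there is a probability distribution $g_A$ on $A$ that satisfies one of
\begin{align}
(d+1)g_A(v)+g_A(N_B^+(v))&\ge\gamma\qquad\text{for all }v\in A,\label{eq:blue}\\
(d+1)g_A(w)+g_A(N_B^-(w))&<\gamma\qquad\text{for all }w\in A.\label{eq:red}
\end{align}
Peel $V$ using these distributions. Call a phase blue if \eqref{eq:blue} holds, and red otherwise. Mass is removed at total rate $1$, so $\tau=|V|$. By Lemma~\ref{lem:embed}, applied to $S_B$ with $a=(d+1)/\gamma$ and $b=1/\gamma$, the blue phases last at most $(n+\ell d)/\gamma$ in total. Hence the red phases last more than $8n$ in total.

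In a red phase, \eqref{eq:red} shows that every value of $g_A$ is less than $\gamma/(d+1)$. The vertices outside $N_R^-(w)$ are $w$ itself, some blue in-neighbours of $w$, and at most $d$ others. Therefore, in a red phase,
\begin{equation}\label{eq:redgood}
g_A\big(V\setminus N_R^-(w)\big)\le2\gamma\qquad\text{for all }w\in A.
\end{equation}

Let $U$ be a set of at most $4n$ vertices. By \eqref{eq:mass}, the phases with $g_A(U)>1/2$ last at most $8n$ in total, so some red phase has $g_A(U)\le1/2$. Take the last such phase, and let $\pi_U$ be its distribution $g_A$ conditioned on $V\setminus U$. Call a set of at most $4n$ vertices \emph{admissible} if it can be built from the empty set by repeatedly adding to the current set $U$ a vertex in the support of $\pi_U$.

\begin{claim}\label{claim:pi}
If $U$ is admissible and $u\in U$, then $\pi_U(N_R^-(u))\ge1-4\gamma$.
\end{claim}

\begin{proof}
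The vertex $u$ lies in the support of $\pi_{U'}$ for some $U'\subseteq U$. Since $g_A(U)\le1/2$ implies $g_A(U')\le1/2$, the phase that defines $\pi_U$ is no later than the one that defines $\pi_{U'}$. So $u$ belongs to the set $A$ of the former phase, and \eqref{eq:redgood} applies with $w=u$. The conditioning at most doubles the probability.
\end{proof}

If $S_R$ is in-directed, we can now embed it greedily. Map the root into the support of $\pi_\emptyset$. If $U$ is the set of vertices used so far, map the next vertex to a red in-neighbour of its parent's image that lies in the support of $\pi_U$. This is possible by Claim~\ref{claim:pi}.

Suppose instead that $S_R$ is out-directed. Here we first reserve space, working towards the root, and then embed, working away from it. Let $m_x$ be the number of children of a vertex $x$ of $S_R$, and call $x$ \emph{internal} if $m_x\ge1$. For each internal $x$ we shall choose a set $Y_x$ of $4m_x$ vertices, with all these sets disjoint. Say that a vertex is \emph{$x$-good} if it has at least $2m_x$ red out-neighbours in $Y_x$. We require that
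\begin{equation}\label{eq:req}
\text{for each internal child $z$ of $x$, at most $m_x$ vertices of $Y_x$ are not $z$-good.}
\end{equation}

We choose the sets for children before those for their parents, one vertex at a time, keeping the set $U$ of all chosen vertices admissible. Fewer than $4n$ vertices are needed. If $Y_z\subseteq U$, then by Claim~\ref{claim:pi} and Markov's inequality a vertex drawn from $\pi_U$ fails to be $z$-good with probability at most $8\gamma=1/32$. To choose $Y_x$, write $m=m_x$ and draw $4m$ vertices in succession, each from the current distribution $\pi_U$. The probability that \eqref{eq:req} fails is at most
\[
m\binom{4m}{m}32^{-m}\le m\,2^{-m}<1.
\]
So a suitable $Y_x$ exists, and we fix one.

Let $r$ be the root of $S_R$. Once all the sets have been chosen, use $\pi_U$ once more to find an $r$-good vertex outside them, and map $r$ to it. Now suppose that an internal vertex $x$ has been mapped to an $x$-good vertex $v$. Then $v$ has at least $2m_x$ red out-neighbours in $Y_x$. By \eqref{eq:req}, for each internal child $z$ of $x$ at least $m_x$ of these are $z$-good. We can therefore map the $m_x$ children of $x$ to distinct red out-neighbours of $v$ in $Y_x$, with each internal child $z$ mapped to a $z$-good vertex. As the sets $Y_x$ are disjoint, continuing in this way produces a red copy of $S_R$.
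\end{proof}

\subsection{Two arbitrary trees}\label{sec:two}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Suppose that $R$ and $B$ are both $T$-free. Consider any set of $m\ge16(n+d)$ vertices. Fewer than $nm$ of its pairs are red in both directions, since otherwise these pairs would contain a graph of minimum degree at least $n$, in which $T$ embeds greedily. So the set spans at most $\binom m2+nm$ red edges. The number of blue edges that it spans is therefore at least
\[
m(m-1)-dm-\binom m2-nm\ge\frac{m^2}{4}.
\]
By symmetry, it also spans at least $m^2/4$ red edges.

We can thus apply Lemma~\ref{lem:dense} with $\delta=1/4$ to the blue graph, and then to the red graph inside the resulting set. Each application keeps at least a sixteenth of the vertices. We obtain a set of at least $2^9(n+\ell d)$ vertices that has no blue $S_B$ and no red $S_R$, where $S_B$ and $S_R$ are in- or out-directed subtrees of $T$. This contradicts Lemma~\ref{lem:twoarb}.
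\end{proof}

\subsection{More colours}\label{sec:more}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:directed}]
For $k=2$, all three bounds follow from Theorem~\ref{thm:two} with $d=0$. So let $k\ge3$, and consider a $k$-colouring of the complete directed graph on $N$ vertices with no monochromatic $T$.

Suppose that $N\ge2^{21}kn(32k\ell)^{k-2}$. By Lemma~\ref{lem:thin}, there is a set of at least $2^{21}kn$ vertices in which $k-2$ colours are thin. Call the other two colours red and blue. Within this set, each vertex lies in at most $d=12kn/\ell$ missing pairs. Since $2^{17}(n+\ell d)\le2^{17}\cdot13kn<2^{21}kn$, this contradicts Theorem~\ref{thm:two}. Hence $\RD(T,k)\le c'_kn\ell^{k-2}$.

For the other two bounds, let $\alpha$ be the largest size of a set that spans no edge in any of the first $k-2$ colours. Theorem~\ref{thm:two} with $d=0$ gives $\alpha<2^{17}n$. Now apply \eqref{eq:general} and \eqref{eq:arb} to these $k-2$ colours. We get $N<2^{24}kn^{k-1}$ in general, and $N<2^{21}n^{k-1}$ if $T$ is in- or out-directed.
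\end{proof}

\subsection{Lower bound}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:directed}]
The coordinate sum takes at most $(k-1)\ell$ values on $[\ell]^{k-1}$. So there is a set $Z\subseteq[\ell]^{k-1}$ of at least $\ell^{k-2}/(k-1)$ vectors with the same sum. Take a set of $n-1$ vertices for each $z\in Z$, and give all edges inside it colour $k$. For distinct $z,z'\in Z$ there is a coordinate $i$ with $z_i<z'_i$. Choose one, and give colour $i$ to all edges from the set of $z$ to the set of $z'$. As in the oriented case, the components of colour $k$ are too small to contain $T$, and no other colour has a directed path with $\ell$ edges.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:conc}

We have determined the order of both Ramsey numbers of every oriented tree when the number of colours is fixed. For in- and out-directed trees, our method also gives the right dependence on $k$ in terms of $n$ and $\ell$. Put $x=n-1-\ell$ and take $\eps=\ell/(12(\ell+kx))$ in Lemma~\ref{lem:common}. Then $L\le\ell(1+1/k)$, and so
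\begin{equation}\label{eq:sharp}
\RT(T,k)\le34\,(\ell+kx)\,\ell^{k-1}.
\end{equation}

To see that this can be sharp, let $T$ be a directed path on $\ell$ vertices with $x+1$ out-leaves attached to its last vertex. Take a set of vertices for each $z\in[\ell]^k$, and join distinct sets as in the proof of Theorem~\ref{thm:oriented}. If some coordinate $z_i$ equals $\ell$, choose one such $i$ and let the set of $z$ span a regular tournament of order $2x+1$ in colour $i$. Otherwise let it be a single vertex. In colour $i$, vertices whose $i$-th coordinate is $\ell$ have out-degree at most $x$. So in a copy of $T$ in colour $i$, the $\ell$ vertices of the path would have strictly increasing $i$-th coordinates, all smaller than $\ell$, which is impossible. Therefore
\[
\RT(T,k)>\ell^k+2x\big(\ell^k-(\ell-1)^k\big).
\]
When $\ell\ge k$, the right-hand side is at least $(\ell+kx)\ell^{k-1}$, which matches \eqref{eq:sharp}. For $k=2$ and $x=\lfloor\ell/2\rfloor$ it is $(4/3-o(1))n^2$, so the directed path is not the hardest tree of its order.

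It seems likely that $\RT(T,k)\le Cn^k$ holds for all oriented trees, with an absolute constant $C$. We have not proved this: Theorem~\ref{thm:constant} falls short by a factor of $k$. By \eqref{eq:general}, the statement does hold whenever $(2\rho/n)^{k-1}\le1/k$, where $\rho$ is the radius of $T$. For large $k$, the remaining trees are thus those that are neither in- nor out-directed and have a path through almost all their vertices. It would also be interesting to know whether the constants in Theorems~\ref{thm:oriented} and~\ref{thm:directed}, which are of the form $(Ck)^k$, can be reduced to $C^k$ for all trees.

Finally, Theorem~\ref{thm:fractional} falls short of Burr's conjecture in two ways. First, for general trees it loses a factor of $2$, because we peel in both directions at once. Removing this factor would prove Sumner's conjecture for every $n$. Second, it bounds only the fractional chromatic number. We do not know how to round a peeling to a proper colouring with only a constant loss, and for the chromatic number itself the $O(n\log n)$ bound of \cite{flc} remains the best known.

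\end{document}
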